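# Blocks of torsion free and admissible quantum group modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_q$ be the quantized enveloping algebra of a simple Lie algebra of rank $n\geq 2$ over an algebraically closed field of any characteristic, with $q$ not a root of unity. We determine the category of all torsion free $U_q$-modules with finite dimensional (generalized) weight spaces: every block is the module category of an explicit algebra. More generally we determine the category of modules with bounded weight multiplicities, modulo finite dimensional modules. In types $B$ and $C$ the torsion free weight modules form a semisimple category if and only if the characteristic is not $2$. In type $A_n$ they form a wild category if the characteristic divides $n+1$, and a tame one otherwise.

## 1 Introduction

A weight module with finite dimensional weight spaces is called torsion free, or cuspidal, if all root vectors act injectively on it. For a simple Lie algebra $\mathfrak g$, Fernando [Fe] reduced the classification of simple weight modules to the torsion free case, and Mathieu [Ma] settled that case. The categories of torsion free modules were then determined in [BKLM], [GS2], [MS1] and [MS2], and the category of $\mathfrak{sp}_{2n}$-modules with bounded multiplicities in [GS1].

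For $U_q$ the earlier classification results concern simple modules. Pedersen proved the analog of Fernando's reduction in [P1]. In [P2] he treats the simple torsion free modules over $\mathbb C$, for $q$ transcendental and $\mathfrak g$ not of type $G_2$. Simple modules of type $A$ with one dimensional weight spaces are classified in [FHW]. Futorny and Liu [FL] showed for generic $q$ that torsion free modules exist exactly in types $A$, $B$ and $C$. So the assertion in [P2] that type $B$ does not occur must be amended. In [P2, Section 8.2] the condition $\lambda(K_\alpha)^2\in\pm q^{2\mathbb Z}$ is taken to imply $\lambda(K_\alpha)\in\pm q^{\mathbb Z}$, and this loses the multiplicity free module that Mudrov [Mu] uses for quantum spheres.

In this paper we describe all torsion free modules, simple or not, and all maps between them. We allow every $q$ that is not a root of unity, every characteristic and every type. No classification result from the papers above is used.

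We do borrow several methods. Section 3 adapts ideas of Fernando and Mathieu. Section 5 uses Joseph's way of attaching Weyl group representations to characters [Jo]. This replaces the comparison with classical characters, which is what requires $q$ to be transcendental in [P2]. The use of Weyl algebras, translation functors [BG] and differential forms is modeled on [GS1], [GS2] and [MS1]. The key new step is Section 6, where a torsion free module is recovered from a single Casimir operator.

### 1.1 Main results

Let $k$ be an algebraically closed field, let $q\in k^*$ not be a root of unity, and let $\mathfrak g$ have rank $n\geq2$.

Let $\mathbb A$ be a commutative ring and $\vartheta\in\mathbb A$. In the path algebra over $\mathbb A$ of
$$0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows n+1$$
let $d$ and $\iota$ be the sums of the arrows pointing right and left. Impose the relations
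$$d^2=\iota^2=0,\qquad d\iota+\iota d=\vartheta,$$
and let $\Gamma_n(\mathbb A,\vartheta)$ be the span of the paths that begin and end in $\{1,\dots,n\}$. It is spanned by $1_i$, $d\iota1_i$ for $1\le i\le n$ and $d1_i$, $\iota1_{i+1}$ for $1\le i<n$.

Let $\kappa$ be the largest power of $\operatorname{char}k$ dividing $n+1$, with $\kappa=1$ in characteristic $0$.

**Theorem 1.1.** *Nonzero torsion free modules exist exactly in types $A$, $B$ and $C$. Every block of torsion free weight modules is equivalent to the category of finite dimensional modules over the following algebra.*

- *Type $A$: $\Gamma_n(k[[s]],s^\kappa)$ if the central character is regular integral, and $k[[s]]$ otherwise.*
- *Type $B$: $k[s]/(s^2)$ if the central character is regular integral, and $k$ otherwise. The first case occurs exactly when $\operatorname{char}k=2$.*
- *Type $C$: $k[s]/(s^2)$ if $\operatorname{char}k=2$, and $k$ otherwise.*

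*For $B_2=C_2$ both families of blocks occur.*

For $k=\mathbb C$ and types $A$ and $C$ these are the algebras found for $\mathfrak g$ in [GS2] and [BKLM]. The indecomposable modules are discussed in Corollary 8.4.

Theorem 1.1 is a special case of Theorem 1.2 below, which lists the blocks and covers all generalized weight modules with bounded multiplicities. One thing is left undetermined, namely the extensions involving finite dimensional modules in regular integral blocks. This does not affect torsion free modules.

### 1.2 Notation

We write $\Phi\supset\Phi^+$ for the roots, $\alpha_i$ and $\varpi_i$ for the simple roots and fundamental weights, $Q\subset P$ for the root and weight lattices, and $W$ for the Weyl group. Set $\rho=\sum\varpi_i$. Short roots have $(\alpha|\alpha)=2$, and $q_i=q^{(\alpha_i|\alpha_i)/2}$, $[2]=q+q^{-1}$. Fix homomorphisms $\mathbb Q\to k^*$, $r\mapsto q^r$, and $\log:k^*\to\mathbb Q$ with $\log q^2=1$.

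The algebra $U=U_q$ has generators $E_i,F_i,K_i^{\pm1}$ as in [Ja]. On tensor products $E_i$ acts by $E_i\otimes1+K_i\otimes E_i$ and $F_i$ by $F_i\otimes K_i^{-1}+1\otimes F_i$. Let $U^0=k[K_i^{\pm1}]$, let $U_0$ be the part of $U$ of degree $0\in Q$, and let $\check U\supset U$ be the form containing all $K_\mu$, $\mu\in P$. Set
$$H_i=q_iK_i,\qquad \tau_i=(q_i-q_i^{-1})^2F_iE_i,\qquad C_i=\tau_i+H_i+H_i^{-1}.$$
The Casimir element $C_i$ commutes with $E_j$ and $F_j$ unless $j$ is adjacent to $i$.

A reduced expression of the longest element gives root vectors $E_\beta=\theta(E_i)$ and $E_{-\beta}=\theta(F_i)$ for $\beta\in\Phi^+$, where $\theta$ is a braid automorphism. The twist of a module $M$ by $\theta$ is written $M^\theta$.

To a highest weight $\lambda$ of $\check U$ we attach its *parameter*
$$t\in\operatorname{Hom}(P,k^*),\qquad t(\mu)=\lambda(K_{2\mu})q^{2(\rho|\mu)}.$$
We write $q^{2\nu}$ for $\mu\mapsto q^{2(\nu|\mu)}$, and define $\log t\in\mathbb QP$ by $(\log t|\mu)=\log t(\mu)$.

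In types $A_n,B_n,C_n$ let $N=n+1,n,n$ and $p=q,q^2,q$ respectively. We use the usual coordinates: $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<N$, with $\alpha_n=\varepsilon_n$ in type $B$ and $\alpha_n=2\varepsilon_n$ in type $C$. The type $B_2=C_2$ is considered in both coordinate systems.

Let $P'=Q$ in type $A$ and $P'=P$ in types $B$ and $C$. By Theorem 2.1, $U$ has a central subalgebra $Z\cong k[P']^W$. A *central character* is a character $\chi_t$ of $Z$. It corresponds to the $W$-orbit of $t|_{P'}$. We put $t_j=t(\varepsilon_j)$. In type $A$ the $t_j$ matter only up to order and a common factor.

### 1.3 Basic definitions

A module is *admissible* if it is a sum of generalized $U^0$-weight spaces of bounded dimension and its weights lie in finitely many cosets of $q^Q$. The largest of these dimensions is its *degree*. It is *torsion free* if in addition all $E_i$ and $F_i$ act injectively. They then act bijectively on every subquotient. When the weights lie in one coset $\lambda q^Q$, we write $M_\mu$ for the generalized weight space of $\lambda q^\mu$.

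Let $\mathcal B\supset\mathcal T$ be the categories of admissible and of torsion free modules. Both are stable under tensoring with finite dimensional modules. Let $\overline{\mathcal B}$ be the Serre quotient of $\mathcal B$ by the finite dimensional modules. It contains $\mathcal T$ as a full subcategory. A subscript $\chi$ denotes the part with generalized central character $\chi$, and $\operatorname{pr}_\chi$ is the projection onto it.

In types $A,B,C$ let $R$ be the commutative algebra with generators $K_1^{\pm1},\dots,K_n^{\pm1},z_1^{\pm1},\dots,z_N^{\pm1}$ and relations
$$K_i^2=z_i/z_{i+1}\ \ (i<N),\qquad K_n^2=-q^2z_n\ \ (\text{type }B),\qquad K_n^2=q^2z_n^2\ \ (\text{type }C).$$
Put $\zeta=z_1\cdots z_N$ in type $A$ and $\eta=K_n/(qz_n)$ in type $C$. A *point* is a homomorphism $y:R\to k$. The group $\mathbb Z^N\supset Q$ acts on points by
$$K_i(y+\mu)=q^{(\alpha_i|\mu)}K_i(y),\qquad z_j(y+\mu)=p^{2\mu_j}z_j(y).$$

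For a $Q$-orbit $\mathcal O$ choose $y_0\in\mathcal O$, and let $\hat R$ be the completion of $R$ at $y_0$. Set
$$J(\mathcal O)=\{j: z_j(y_0)\in p^{2\mathbb Z}\},\qquad S(y)=\{j:z_j(y)\in p^{2\mathbb Z_{<0}}\}.$$
As $y$ runs through $\mathcal O$, all subsets of $J(\mathcal O)$ occur as $S(y)$, with one exception. In type $A$ with $J(\mathcal O)=\{1,\dots,N\}$, the empty set needs $\zeta\in q^{2\mathbb Z_{\ge0}}$ and the full set needs $\zeta\in q^{2\mathbb Z_{\le-N}}$.

Let $\Omega_{\mathcal O}$ be the $\hat R$-algebra with basis $e_{SS'}$, where $S,S'$ run through the sets that occur. Its nonzero products are
$$e_{SS'}e_{S'S''}=\prod_{j\in(S\triangle S')\cap(S'\triangle S'')}\Big(\frac{z_j}{z_j(y_0)}-1\Big)\,e_{SS''}.$$
If $J(\mathcal O)=\emptyset$ then $\Omega_{\mathcal O}=\hat R$.

Consider the central characters $\chi=\chi_t$ with $t$ as follows.

- Type $A$: $t=(c,q^{2\ell_1},\dots,q^{2\ell_n})$ with $c\in k^*$ and integers $-1=\ell_1>\dots>\ell_n$.
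- Type $B$: $t_j=-q^{4\ell_j}$ with $\ell\in P$ and $\ell_1>\dots>\ell_n\geq0$.
- Type $C$: $t_j=cq^{2\ell_j}$ with $c=\pm1$, $\ell_j\in\frac12+\mathbb Z$ and $\ell_1>\dots>\ell_n>0$.

To each of them we attach a set of points $\mathcal Y_\chi$ and an algebra $\Gamma_\chi$.

| Case | Type | Condition | $\mathcal Y_\chi$ | $\Gamma_\chi$ |
|---|---|---|---|---|
| (a1) | $A$ | $c\notin q^{2\mathbb Z}$ | $\zeta=c$ | $\hat R$ |
| (a2) | $A$ | $c=q^{2\ell_i}$ | $\zeta=q^{-2i}$ | $\hat R$ |
| (a3) | $A$ | any other $c$ | $\zeta=q^{-2}$ | $\Gamma_n(\hat R,q^2\zeta-1)$ |
| (b1) | $B$ | $\operatorname{char}k\ne2$ or $\ell_n=0$ | all points | $\hat R$ |
| (b2) | $B$ | $\operatorname{char}k=2$ and $\ell_n>0$ | all points | $\hat R[s]/(s^2)$ |
| (c) | $C$ | none | $\eta=c$ | $\hat R$ |

The regular integral cases are (a3) and (b2). In the other cases $\mathcal B_\chi$ contains no nonzero finite dimensional module, so $\overline{\mathcal B}_\chi=\mathcal B_\chi$. In those cases we call $\chi$ *basic* if $\ell$ is $(-1,\dots,-n)$, $(n-1,\dots,0)$ or $(n-\frac12,\dots,\frac12)$, according to the type.

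**Theorem 1.2.**

1. *In types $D,E,F,G$ every admissible module is finite dimensional. In types $A,B,C$ the same holds in $\mathcal B_\chi$ unless $\chi$ is in the table.*
2. *If $\chi$ is in the table, then*
$$\overline{\mathcal B}_\chi\simeq\bigoplus_{\mathcal O\subset\mathcal Y_\chi}(\Gamma_\chi\otimes_{\hat R}\Omega_{\mathcal O})\text{-mod},$$
*where the sum is over $Q$-orbits and mod denotes finite dimensional modules.*
3. *The subcategory $\mathcal T_\chi$ corresponds to the summands with $J(\mathcal O)=\emptyset$.*
4. *The same statements hold for weight modules after dividing the algebras by the elements $K_i-K_i(y_0)$.*

In particular the infinite dimensional simple modules in $\mathcal B_\chi$ are indexed without repetition by the pairs $(\mathcal O,S)$, or in case (a3) by the triples $(\mathcal O,S,i)$ with $1\le i\le n$. All the algebras are isomorphic to their opposites, so we need not distinguish left and right modules.

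## 2 Preliminaries

The following facts hold over every field when $q$ is not a root of unity. From now on $V$ denotes a finite dimensional weight module of type 1.

**Theorem 2.1.**

1. *The modules $V$ are semisimple, and the simple ones $V(\nu)$ have Weyl's characters. No nonzero element of $U$ kills all of them.*
2. *For $f\in k[P]^W$ there is a central element of $\check U$ that acts by $f(t)$ on every highest weight module with parameter $t$. It lies in $U$ if $2\mu\in Q$ for all $\mu$ occurring in $f$.*
3. *A braid automorphism $\theta$ fixes $Z$, and $(M\otimes V)^\theta\cong M^\theta\otimes V$ for every module $M$.*
4. *$U$ is noetherian.*

*Proof.* For 1 and 2 see [Ja, Chapters 5 and 6], together with [Ja, 8.30] and [Ta] for general $k$ and $q$. The central elements are quantum traces. Part 3 follows from $V^\theta\cong V$, part 1 and [Lu, 5.3.4, 37.3.2]. For 4 see [BrG, Chapter I.6]. □

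**Lemma 2.2.** *Suppose $\langle\alpha_j,\alpha_i^\vee\rangle=-1$ and put $r=q_i$. For $u=E_j$ and $u=F_j$,*
$$C_i^2u-(r+r^{-1})C_iuC_i+uC_i^2+(r-r^{-1})^2u=0.\tag{2.1}$$

*Proof.* Let $U_i$ be generated by $E_i,F_i,K_i^{\pm1}$. On a simple $U_i$-submodule of $V$ of dimension $m$, the element $C_i$ acts by $r^m+r^{-m}$. On this submodule the left side of (2.1) is
$$(C_i-r^{m+1}-r^{-m-1})(C_i-r^{m-1}-r^{1-m})u.$$
Under the adjoint action of $U_i$, the element $E_j$ generates a two dimensional module. So it maps our submodule into components of dimension $m\pm1$, and (2.1) follows from Theorem 2.1(1). For $F_j$ apply the Chevalley involution, which fixes $C_i$. □

**Lemma 2.3.** *Let $W'\subset W$ be a reflection subgroup. Let $\xi,\xi'\in\mathbb QP$ lie in the same closed $W'$-chamber, with $\nu=\xi'-\xi\in P$. Let $V$ be simple with extremal weight $\nu$. If $\nu'$ is a weight of $V$ and $\xi+\nu'\in W'\xi'$, then $\nu'=u\nu$ for some $u\in W'$ fixing $\xi$.*

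*Proof.* For $w\in W'$ we have $|w\xi'-\xi|\geq|\nu|$. Equality holds only if $w\xi'=u\xi'$ for some $u\in W'$ fixing $\xi$. On the other hand $|\nu'|\le|\nu|$. □

## 3 Ore localization and annihilators

**Lemma 3.1.** *The powers of a root vector $x=E_\beta$ form an Ore set. The automorphism $u\mapsto x^{-1}ux$ of $U[x^{-1}]$ is diagonalizable with eigenvalues in $q^{\mathbb Z}$.*

*Proof.* We may take $x=E_i$, and it suffices to check both claims on generators. The Ore condition follows by iterating the defining relations.

Let $\sigma$ be the automorphism and let $j\neq i$. Then $\sigma$ fixes $F_j$. The Serre relation says $\prod_s(\sigma-q_i^s)E_j=0$, where $s=a,a+2,\dots,-a$ and $a=\langle\alpha_j,\alpha_i^\vee\rangle$. Finally $F_i$ is a multiple of $(C_i-H_i-H_i^{-1})E_i^{-1}$. □

For $b\in k^*$ let $\varphi_b$ be the automorphism that multiplies the $q^s$-eigenspace by $b^s$. This is the twist of [Ma] and [P2]. The element $\varphi_b(u)$ is a Laurent polynomial in $b$, and $\varphi_{q^m}(u)=x^{-m}ux^m$. A nonzero Laurent polynomial has finitely many zeros, so we get the following for $M\in\mathcal B$.

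- **(L1)** If $x$ is bijective on $M$, the twist $M^b$ by $\varphi_b$ is admissible and has the same annihilator as $M$.
- **(L2)** If $x$ is bijective on $M$ and $u\in U[x^{-1}]$ kills $M_{\mu+m\beta}$ for infinitely many $m$, then it does so for all $m$.
- **(L3)** $M[x^{-1}]$ is killed by $\operatorname{Ann}M$. It is admissible, since its weight spaces are direct limits of weight spaces of $M$.

Suppose $x$ is bijective on $M$ and $M_\mu\ne0$. From $\tau_i=C_i-H_i-H_i^{-1}$ we also get:

- **(L4)** The determinant of $\varphi_b(E_{-\beta}E_\beta)$ on $M_\mu$ has nonzero terms of both positive and negative degree in $b$. So it is nonzero and has a zero in $k^*$.

A simple $L\in\mathcal B$ is a weight module, and its nonzero weight spaces are simple $U_0$-modules. Let $T_L$ be the set of roots $\beta$ such that the support of $L$ is stable under adding $\beta$.

**Lemma 3.2.** *Let $L\in\mathcal B$ be simple.*

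1. *If $\beta\in T_L$ then $E_\beta$ is injective. Otherwise it is locally nilpotent, and every $\beta$-string of weights is bounded above.*
2. *$T_L=\Phi\cap\sum_{\beta\in T_L}\mathbb Q_{\geq0}\beta$.*
3. *If $L$ is infinite dimensional, then $T_L$ spans $\mathbb QP$ and $U^0$ acts faithfully on $L$.*

*Moreover every admissible module has finite length.*

*Proof.* By the Ore condition, $E_\beta$ is either injective or locally nilpotent. In the first case $\beta\in T_L$. In the second case suppose the string through $\mu$ is unbounded above. As a module over the corresponding $U_q(\mathfrak{sl}_2)$, it then has simple highest weight subquotients with arbitrarily large highest weights. Almost all of them contain the weight $\mu$, contradicting $\dim L_\mu<\infty$. This proves 1, and 2 follows.

If neither $\beta$ nor $-\beta$ is in $T_L$, the support is stable under an affine reflection with linear part $s_\beta$, so $s_\beta T_L=T_L$. Otherwise $\beta$ lies in the span of $T_L$. Hence this span is $W$-stable. If it is zero, $L$ is finite dimensional by the PBW theorem. If not, the support contains a translate of a monoid generated by $n$ independent roots. Such a set is Zariski dense, which proves 3.

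These finitely many monoids have positive density in $Q$. This bounds the number of infinite dimensional simple subquotients of an admissible module, counted with multiplicity. Each finite dimensional simple module has a weight that is, up to signs, $q^\nu$ with $\nu$ zero or minuscule. This bounds the number of the others. □

In particular all root vectors act bijectively on a torsion free module.

**Proposition 3.3.** *If $M\in\mathcal B$ has no nonzero finite dimensional submodule, then $\operatorname{Ann}M=\operatorname{Ann}M'$ for some $M'\in\mathcal T$.*

*Proof.* Let $I(M)$ be the set of roots $\beta$ such that both $E_{\pm\beta}$ are bijective on $M$. We use descending induction on $|I(M)|$, and may assume $I(M)\neq\Phi$.

The map $M\to\bigoplus_{\gamma\notin I(M)}M[E_\gamma^{-1}]$ is injective. Indeed, a simple submodule $L$ of its kernel would have $T_L=I(M)=-T_L$, and Lemma 3.2 would force $T_L=\Phi$. By (L3), $\operatorname{Ann}M$ is the intersection of the annihilators of the modules $M_1=M[E_\gamma^{-1}]$. By (L1) it now suffices to find $b$ with $I(M_1^b)\supset I(M)\cup\{\pm\gamma\}$.

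For $\beta\in I(M)\cup\{\gamma\}$ consider the determinants of $\varphi_b(E_{-\beta}E_\beta)$ and $\varphi_b(E_\beta E_{-\beta})$ on the weight spaces of $M_1$. They are nonzero Laurent polynomials of bounded degree. For $\beta=\gamma$ this follows from (L4). For $\beta\in I(M)$ take $b=q^m$ with $m\gg0$, and use that $M_{\mu+m\gamma}$ then maps onto $(M_1)_{\mu+m\gamma}$.

Since $M_1$ is finitely presented, it is defined, together with its weights, over a finitely generated subfield $k_0$ of $k$. Our polynomials have coefficients in $k_0$. Any $b$ of sufficiently large degree over $k_0$ is a zero of none of them. □

**Lemma 3.4.** *If $L,L'\in\mathcal B$ are simple and infinite dimensional with $\operatorname{Ann}L\subset\operatorname{Ann}L'$, then the annihilators are equal.*

*Proof.* The ideal $\operatorname{Ann}L$ is prime. By Proposition 3.3 it contains the annihilator of a simple torsion free module. So we may assume that $L$ is torsion free.

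Suppose $\operatorname{Ann}L'$ is strictly larger. Then its degree zero part acts nontrivially on $L_0$. By Burnside's theorem it contains an element $u$ acting as the identity on $L_0$. Consider
$$f(X)=\det(X-u|_{L_\mu}),\qquad\mu=\textstyle\sum m_i\alpha_i.$$
By Lemma 3.1 this is a Laurent polynomial in each $q^{m_i}$ separately, of uniformly bounded degree. By interpolation $f\in\mathcal P[X]$, where $\mathcal P=k[q^{\pm m_1},\dots,q^{\pm m_n}]$. Also $f(0)\neq0$.

The action on $L$ embeds $U^0$ in $\mathcal P$, and $\mathcal P[X]/(f)$ is free of finite rank over $U^0$. Multiplication by $X$ on this module is injective. Its characteristic polynomial $g\in U^0[X]$ is therefore a multiple of $f$ with $g(0)\neq0$. Now $g(u)$ kills $L$, so $g(0)$ kills $L'$. This contradicts Lemma 3.2(3). □

**Theorem 3.5.** *Let $L\in\mathcal B$ be simple and infinite dimensional. There are a braid automorphism $\theta$ and an infinite dimensional admissible simple highest weight module $L(\lambda)$ with $\operatorname{Ann}L^\theta=\operatorname{Ann}L(\lambda)$.*

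*Proof.* Among the infinite dimensional admissible simple modules killed by $\operatorname{Ann}L$, choose $L'$ with $T_{L'}$ minimal. By Lemma 3.4, $\operatorname{Ann}L'=\operatorname{Ann}L$.

Suppose $\pm\beta\in T_{L'}$. By (L4), $E_{-\beta}$ has a nonzero kernel on some twist of $L'$ with respect to $E_\beta$. So that twist has a simple submodule $L''$ with $-\beta\notin T_{L''}$. It is infinite dimensional because $E_\beta$ is injective. Comparing supports gives $T_{L''}\subset T_{L'}$, which contradicts minimality.

By Lemma 3.2(2), $T_{L'}$ therefore lies in an open half space. After a braid twist it lies in $-\Phi^+$. All positive root vectors then act locally nilpotently, so the twisted module has a highest weight by the PBW theorem. □

**Remark 3.6.** If $L(\lambda)$ has degree one then so has $L$, because $U_0$ acts commutatively on it. Also, the annihilator of $M\otimes V$ depends only on that of $M$. By Theorem 2.1(3), the same central characters therefore occur in $L\otimes V$ and in $L(\lambda)\otimes V$.

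## 4 Quantum oscillator algebras

In this section $\mathfrak g$ is of type $A$, $B$ or $C$. Put $\{\omega\}=(\omega-\omega^{-1})/(p-p^{-1})$. Let $\mathcal D$ be generated by $x_j,\partial_j,\omega_j^{\pm1}$, $1\le j\le N$, where generators with different indices commute and
$$\omega_jx_j=px_j\omega_j,\qquad\omega_j\partial_j=p^{-1}\partial_j\omega_j,\qquad x_j\partial_j=\{\omega_j\},\qquad\partial_jx_j=\{p\omega_j\}.$$
In type $C$ we adjoin a central element $\eta$ with $\eta^2=1$. Following Hayashi [Ha] (compare [FL] for type $B$), define $U\to\mathcal D$ by
$$\begin{aligned}
&E_i=x_i\partial_{i+1},&&F_i=x_{i+1}\partial_i,&&K_i=\omega_i\omega_{i+1}^{-1}&&(i<N),\\
&E_n=x_n,&&F_n=-\sqrt{-1}\,\tfrac{q+q^{-1}}{q-q^{-1}}\,\partial_n,&&K_n=\sqrt{-1}\,q\,\omega_n&&(\text{type }B),\\
&E_n=\eta x_n^2/[2],&&F_n=-\partial_n^2/[2],&&K_n=\eta q\,\omega_n^2&&(\text{type }C).
\end{aligned}$$
The commutator relations are checked directly. Each Serre relation is the linear recursion satisfied by a sequence $\{p^m\omega\}$, $\{p^{2m}\omega\}$ or $\{p^m\omega\}\{p^{m+1}\omega\}$. With $z_j=\omega_j^2$ one finds
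$$C_i=pz_iK_i^{-1}+p^{-1}z_i^{-1}K_i\ \ (i<N),\qquad C_n=0\ \ (\text{type }B),\qquad C_n=[2]\eta\ \ (\text{type }C).\tag{4.1}$$

In type $B$ put $\mathcal D^+=\mathcal D$. In types $A$ and $C$ give $\omega_j,x_j,\partial_j,\eta$ the parities $1,j-1,j,0$, and let $\mathcal D^+$ be the even part. Then $\mathcal D^+$ contains the image of $U$. It is $\mathbb Z^N$-graded with $\deg x_j=\varepsilon_j$, and $\mathcal D^+_0=R$.

Multiplying one of $x_j,\partial_j$ by $\omega_j$ and a scalar gives $\tilde x_j,\tilde\partial_j\in\mathcal D^+$ with
$$\tilde x_j\tilde\partial_j=z_j-1,\qquad\tilde\partial_j\tilde x_j=p^2z_j-1.\tag{4.2}$$
Each $\mathcal D^+_\mu$ is free over $R$ on the shortest monomial of degree $\mu$ in these elements. The *oscillator algebra* is $\mathcal A=\bigoplus_{\mu\in Q}\mathcal D^+_\mu$.

Let $\mathcal W_{\mathcal O}$ be the category of $\mathcal A$-modules that are sums of finite dimensional generalized $R$-eigenspaces $M^y$ with $y\in\mathcal O$. It is described in the same way as for ordinary Weyl algebras [BBF].

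For $y\in\mathcal O+\mathbb Z^N$ identify the completion $\hat R_y$ with $\hat R$ by translation, and put $P_y=\mathcal D^+\otimes_R\hat R_y$. It has one component for each point of $\mathcal O+\mathbb Z^N$, free of rank one over $\hat R$. Right multiplication by $\tilde x_j$ and $\tilde\partial_j$ gives maps between $P_y$ and $P_{y+\varepsilon_j}$, and these commute for different $j$. By (4.2) they are isomorphisms if $S(y)=S(y+\varepsilon_j)$. Otherwise their composite is $z_j/z_j(y_0)-1$.

So $P_y$ depends only on $S=S(y)$, and we call it $P_S$. We get maps $e_{S'S}:P_S\to P_{S'}$ that multiply as in $\Omega_{\mathcal O}$. The map $e_{S'S}$ is bijective on the components at points $y$ with $S(y)=S$.

For a $Q$-orbit $\mathcal O'\subset\mathcal O+\mathbb Z^N$, let $P_S[\mathcal O']$ be the sum of the components at points of $\mathcal O'$. Let $\mathfrak m$ be the maximal ideal of $\hat R$. Homomorphisms from such modules, or from their tensor products with $V$, to admissible modules are always required to factor through the quotient by a power of $\mathfrak m$.

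**Proposition 4.1.** *We have $\mathcal W_{\mathcal O}\simeq\Omega_{\mathcal O}\text{-mod}$. The modules in $\mathcal W_{\mathcal O}$ are admissible, and the nonzero ones are torsion free if and only if $J(\mathcal O)=\emptyset$.*

*Proof.* For $y\in\mathcal O$ and $S=S(y)$ we have $P_S[\mathcal O]=\mathcal A\otimes_R\hat R_y$. Hence
$$\operatorname{Hom}_{\mathcal A}(P_S[\mathcal O],M)=M^y.\tag{4.3}$$
A module is thus the same as a family of spaces $M^y$, one for each $S$, with an action of $\Omega_{\mathcal O}$. The simple module $\mathsf L(y)$ is one dimensional at the points $y'\in\mathcal O$ with $S(y')=S(y)$, and zero elsewhere. This gives the last claim. □

The Zariski closure $\Sigma$ of a $Q$-orbit is a coset of a torus. In type $A$ this torus is the image of $\{\omega_1\cdots\omega_N=1\}$. In type $B$, $\Sigma$ consists of all points, and in type $C$ it is a level set of $\eta$. So $\Sigma$ contains a point $y^*$ given by $\omega_2=\dots=\omega_N=1$ in type $A$, and by $\omega_1=\dots=\omega_n=p^{-1}$ in types $B$ and $C$.

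**Lemma 4.2.** *The central character of $\mathsf L(y)$ is $\chi_t$, where in the three types*
$$t=(\zeta(y),q^{-2},\dots,q^{-2n}),\qquad t_j=-q^{4(n-j)},\qquad t_j=\eta(y)q^{2(n-j)+1}.$$
*In particular it equals a given basic $\chi$ if and only if $y\in\mathcal Y_\chi$.*

*Proof.* The image of a central element lies in $R$ and commutes with the $E_i$. As a function on points it is therefore $Q$-invariant, hence constant on $\Sigma$. The vector of $\mathsf L(y^*)$ at $y^*$ is a highest weight vector with the stated parameter.

For the last claim in type $A$, a basic $\chi$ determines $\zeta$ because $n\ge2$. In type $B$ the $t_j$ determine $t$ up to the sign of $t(\varpi_n)$, and $s_n$ changes this sign. □

For basic $\chi$ and $m\geq1$ let $\mathcal A_{\chi,m}$ be $\mathcal A/(\zeta-\zeta(y))^m$, $\mathcal A$ or $\mathcal A/(\eta-\eta(y))^m$ according to the type, where $y\in\mathcal Y_\chi$.

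**Proposition 4.3.** *The map $U\to\mathcal A_{\chi,m}$ is surjective.*

*Proof.* We first show that the image $\bar U$ contains the image of $R$. In type $B$ the $K_i^{\pm1}$ generate $R$. In type $C$ they do so together with $\eta=C_n/[2]$.

In type $A$ we need $X=qz_1K_1^{-1}$, which satisfies $C_1=X+X^{-1}$. Since $X$ commutes with homogeneous elements up to scalars, $\mathfrak c=\{u\in\bar U:uX\in\bar U\}$ is a two-sided ideal. From
$$E_2C_1=E_2(X+X^{-1}),\qquad C_1E_2=E_2(qX+q^{-1}X^{-1})$$
we get $E_2\in\mathfrak c$. In the same way $F_2\in\mathfrak c$.

Modulo $\mathfrak c$ we then have $K_2^2=1$, which forces the adjacent $E_j$ and $F_j$ to vanish, and so on along the diagram. So if $\mathfrak c\neq\bar U$, then $\bar U$ has a one dimensional module. Its central character is regular integral. But by Lemma 4.2, $z-\chi(z)$ is nilpotent in $\bar U$ for all $z\in Z$. Hence $\mathfrak c=\bar U$ and $X^{\pm1}\in\bar U$.

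Now let $\beta$, $\gamma$ and $\beta+\gamma$ be roots. Then $\beta_j\gamma_j<0$ for at most one $j$. By (4.2), the two products of the generators of $\mathcal A_\beta$ and $\mathcal A_\gamma$ are multiples of the generator of $\mathcal A_{\beta+\gamma}$ by coprime polynomials in one $z_j$. So $\bar U$ contains the image of $\mathcal A_\beta$ for every root $\beta$. Finally, every $\mu\in Q$ is a sum of roots with no cancellation in any coordinate, and $\mathcal A_\mu$ is the corresponding product. □

## 5 Central characters of admissible simple modules

### 5.1 Preliminaries

Let $L(\lambda)$ be admissible, and extend it to $\check U$. Let $t$ be its parameter, $\xi=\log t$, and
$$W(t)=\{w\in W:wt\in tq^{2Q}\}.$$
For $w\in W(t)$ we have $wt=tq^{2(w\xi-\xi)}$. So the stabilizer $W_t$ of $t$ is the stabilizer of $\xi$ in $W(t)$. A reflection $s_\beta$ lies in $W(t)$ if and only if $t(\beta)\in q^{(\beta|\beta)\mathbb Z}$.

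Record the weight $\lambda q^\mu$ as $e^{\xi-\rho+\mu}$, and let $\Delta$ be the Weyl denominator. By Theorem 2.1(2), $\operatorname{ch}L(\lambda)$ is a combination of characters of Verma modules with parameters in $W(t)t$. Thus
$$\operatorname{ch}L(\lambda)=\Delta^{-1}\sum_wa(w)e^{w\xi},$$
where $a:W\to\mathbb Q$ is supported on $W(t)$, is right $W_t$-invariant and has $a(1)=1/|W_t|$. If $a$ is a multiple of the sign character of $W$, then $L(\lambda)$ is finite dimensional.

**Lemma 5.1.** *Let $\nu\in P$, and suppose that $\xi$ and $\xi'=\xi+\nu$ lie in a common closed chamber. Assume that $\xi'$ is regular or that $W(t)=W$. Let $V$ be simple with extremal weight $\nu$. Then the summand of $L(\lambda)\otimes V$ belonging to the orbit of $tq^{2\nu}$ has character*
$$|W_t\nu|\,\Delta^{-1}\sum_wa(w)e^{w\xi'}.$$

*Proof.* A weight $\nu'$ of $V$ contributes $\Delta^{-1}\sum_wa(w)e^{w(\xi+\nu')}$ to the tensor product. This term consists of Verma characters with parameters $w(tq^{2\nu'})$.

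Suppose $tq^{2\nu'}=w'(tq^{2\nu})$. By Lemma 2.3, $\nu'=u\nu$ with $u\xi=\xi$. If $W(t)=W$ then $u\in W_t$. If $\xi'$ is regular then $w'=u$, and again $ut=t$. So the relevant weights are those in $W_t\nu$, and they all contribute the same term. □

**Lemma 5.2.** *The element $\sum a(w)w$ of $\mathbb QW$ kills the symmetric power $S^m(\mathbb QP)$ for all $m<|\Phi^+|-n$.*

*Proof.* The character in Lemma 5.1 has bounded coefficients. Substitute $e^\mu\mapsto\exp(s(\mu|h))$ with $h$ strictly dominant. As $s\to0^+$ the series is $O(s^{-n})$, while $\Delta=O(s^{|\Phi^+|})$. Hence
$$\sum_wa(w)(w\xi'|h)^m=0\qquad\text{for }m<|\Phi^+|-n.$$
The pairs $(\xi',h)$ available here are Zariski dense. □

For an irreducible representation of $W$, let $b$ be the first degree in which it occurs in the symmetric algebra. By Lemma 5.2, $a$ is a sum of matrix coefficients of representations with $b\geq|\Phi^+|-n$.

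The numbers $b$ are known [GP, Chapter 5 and Appendix C]. For a partition $\pi$ one has $b(\pi)=\sum(i-1)\pi_i$, and for a bipartition $b(\pi,\pi')=2b(\pi)+2b(\pi')+|\pi'|$. Apart from $\operatorname{sgn}$, the representations with $b\geq|\Phi^+|-n$ are as follows.

- $A_n$: the reflection representation tensored with $\operatorname{sgn}$.
- $B_n$ and $C_n$ with $n\geq3$: the linear character $\delta$ that is trivial on sign changes and equals $\operatorname{sgn}$ on $W(D_n)$.
- $B_2$: the two characters $\delta$, one for each coordinate system.
- $D_4$, $F_4$, $G_2$: none. The second largest values of $b$ are $7,16,3$, and the bounds are $8,20,4$.

### 5.2 Type D, E, F, G

**Theorem 5.3.** *In types $D,E,F,G$ every admissible module is finite dimensional.*

*Proof.* For $D_4$, $F_4$ and $G_2$ combine the list above with Theorem 3.5. In the remaining types an infinite dimensional admissible module would give a nonzero torsion free module, by Proposition 3.3. Restrict it to a subalgebra of type $D_4$ and to one coset of the root lattice of $D_4$. The result is a nonzero torsion free module in type $D_4$, a contradiction. □

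### 5.3 Type A, B, C

Let $\chi_0$ be the central character of the trivial module. Let $\chi_i$ be the one with $t=q^{2(\rho-\varpi_i)}$. In type $A$, $\chi_i$ is the basic character with $\zeta=q^{-2i}$. In type $B$ and characteristic $2$, $\chi_n$ is the basic character.

**Theorem 5.4.** *Let $L\in\mathcal B_\chi$ be simple and infinite dimensional.*

1. *The character $\chi$ is in the table.*
2. *If $\chi$ is basic then $L$ has degree one.*
3. *If $\chi=\chi_0$ then $\operatorname{pr}_{\chi_i}(L\otimes V(\varpi_i)^*)\neq0$ for some $i$, with $i=n$ in type $B$.*

*Proof.* By Theorem 3.5 and Remark 3.6 we may assume $L=L(\lambda)$.

*Case 1: $W(t)\ne W$.* We claim that $W(t)$ is the Weyl group of a subsystem $\Psi$, of type $A_{n-1}$ in type $A$ and of type $D_n$ otherwise, and that $a$ is proportional to $\operatorname{sgn}$ on $W(t)$.

In type $A$, $W(t)$ is the Young subgroup determined by the classes of the $t_j$ modulo $q^{2\mathbb Z}$. It has at most $|\Phi^+|-n$ reflections, with equality only for $S_n$. For a reflection group with $m$ reflections, $\operatorname{sgn}$ has $b=m$ and every other irreducible representation has $b<m$. So the claim follows from Lemma 5.2.

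In types $B$ and $C$ with $n\geq3$, the function $a$ restricts to $a(1)\operatorname{sgn}\neq0$ on $W(D_n)$, which gives the claim. For $n=2$, $a$ is constant on cosets of $\{\pm1\}$ and has sum zero. So $W(t)$ has order $4$. It is not cyclic: in the coordinates of $C_2$, a rotation of order $4$ in $W(t)$ would give $t_1/t_2\in q^{2\mathbb Z}$, hence $s_1\in W(t)$. The claim therefore holds in one of the two coordinate systems.

It follows that $W_t=1$ and
$$\operatorname{ch}L=e^{\rho_\Psi-\rho}\operatorname{ch}V_\Psi(\xi-\rho_\Psi)\prod_{\beta\in\Phi^+\setminus\Psi}(1-e^{-\beta})^{-1},\tag{5.1}$$
where $\operatorname{ch}V_\Psi$ denotes a Weyl character of $\Psi$.

In type $A$ we are in case (a1). In types $B$ and $C$ we have $t_it_j^{\pm1}\in p^{2\mathbb Z}$ for $i\ne j$. So $t_j=cp^{2\xi_j}$ with $c=\pm1$ and $\xi\in\mathbb Z^n\cup(\frac12+\mathbb Z)^n$, and the $|\xi_j|$ are distinct. The condition $s_n\notin W(t)$ means $c\neq1$ in type $B$, and $\xi\notin\mathbb Z^n$ in type $C$. These are cases (b1) and (c).

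The product in (5.1) is over $n$ linearly independent roots. For basic $\chi$, $V_\Psi$ is one dimensional in types $A$ and $B$. In type $C$ it is a half-spin module, whose weights are distinct modulo $2\mathbb Z^n$. So $L$ has degree one.

In the remaining cases $W(t)=W$, so $\xi\in P$. After a twist by signs we may assume $\lambda=q^{\xi-\rho}$.

*Case 2: $\xi$ is singular, type $A$.* Since $a$ is right $W_t$-invariant, it has no $\operatorname{sgn}$ component. So the reflections in $W_t$ must negate a common nonzero vector. Hence $|W_t|=2$, which is case (a2).

The possible functions $a$ form a space of dimension $n$. By linear independence of characters, at most $n$ of the modules $L(q^{w\xi-\rho})$ are admissible.

Suppose $\chi=\chi_i$. For $1\le r\le n$ consider the module $\mathsf L(y)$ supported at the points $\omega_j=q^{m_j}$ with
$$\textstyle\sum m_j=-i,\qquad m_1,\dots,m_r<0\le m_{r+1},\dots,m_N.$$
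Every $E_j$ decreases the nonnegative quantity $\sum_l(l-r-\frac12)m_l$, so this module has a highest weight vector. The $n$ modules have disjoint sets of weights. They give $n$ different admissible modules $L(q^{w\xi-\rho})$ of degree one, and $L$ is one of them.

*Case 3: $\xi$ is singular, type $B$ or $C$.* Now $a$ is a multiple of $\delta$, in suitable coordinates if $n=2$, and $W_t\subset\ker\delta$. So the $|\xi_j|$ are distinct and one of them is $0$.

Apply Lemma 5.1 with $\xi'$ conjugate to $(n-1,\dots,0)$. We get a module with character
$$e^{-\varpi_n}\prod_{\beta\in\Phi^+\setminus D_n}(1-e^{-\beta})^{-1}.$$
Let $v$ be its highest weight vector and put $l=n-1$. Then $F_lv=0$.

In type $C$ we have $E_lF_lF_nv=[2]F_nv\neq0$. But the weight of $F_lF_nv$ does not occur in the character. So this is impossible.

In type $B$ the vectors $v_1=F_lF_n^2v$ and $v_2=F_nF_lF_nv$ lie in a one dimensional weight space. We compute
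$$E_lv_1=(q^2+q^{-2})F_n^2v,\qquad E_lv_2=F_n^2v,\qquad E_nv_1=-[2]^2F_lF_nv,\qquad E_nv_2=-F_lF_nv.$$
The vectors on the right are nonzero. Hence $q^2+q^{-2}=[2]^2$, which says $2=0$. This is case (b1).

*Case 4: $\xi$ is regular.* Choose $u\in W$ with $u^{-1}\xi$ dominant. Since $a$ is not a multiple of $\operatorname{sgn}$, there are $i$ and $w$ with $a(w)+a(wus_iu^{-1})\neq0$.

For $\xi'=u(\rho-\varpi_i)$, Lemma 5.1 then gives a nonzero admissible module with singular integral parameter. By Cases 2 and 3, either the type is $A$, or it is $B$ with $\operatorname{char}k=2$ and $i=n$. These are cases (a3) and (b2). If $\chi=\chi_0$ then $\xi=u\rho$, and the module $V$ used here is $V(\varpi_i)^*$. □

This proves Theorem 1.2(1).

## 6 Torsion free modules with composition factors of degree one

Let $M\in\mathcal T$ have its weights in one coset. For an operator $u$ on $M$ write $\sigma_j(u)=E_j^{-1}uE_j$. For $i\ne j$ put $h_{ij}=E_i^{-1}E_j^{-1}E_iE_j$. Since $F_i$ commutes with $E_j$,
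$$\sigma_j(\tau_i)=\tau_ih_{ij},\qquad\sigma_i(\tau_j)=\tau_jh_{ij}^{-1}.\tag{6.1}$$

We start from a long simple root at an end of the diagram. Let $(l,l')=(1,2)$ in types $A$ and $B$, and $(l,l')=(n,n-1)$ in type $C$. Put $r=q_l$. By the Serre relation, as in Lemma 3.1,
$$C_l=X+X_0+X_-\quad\text{in }U[E_{l'}^{-1}],$$
where $\sigma_{l'}$ multiplies the three terms by $r$, $1$ and $r^{-1}$. If $\alpha_{l'}$ is long then $X_0=0$.

By (2.1),
$$\sigma_{l'}(C_l)^2-(r+r^{-1})\sigma_{l'}(C_l)C_l+C_l^2+(r-r^{-1})^2=0.$$
Taking $\sigma_{l'}$-eigencomponents gives
$$X_0X=r^2XX_0,\qquad X_0X_-=r^{-2}X_-X_0,\qquad rXX_--r^{-1}X_-X+\tfrac{r-1}{r+1}X_0^2=r-r^{-1}.\tag{6.2}$$

**Proposition 6.1.** *Assume one of the following.*

1. *The type is $A$ or $B$, $X$ is invertible on $M$, and on each $M_\mu$ the ratios of its eigenvalues are roots of unity.*
2. *The type is $C$, and all eigenvalues of $X_0$ on $M$ are $\pm[2]$.*

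*Then the action of $U$ on $M$ extends to an action of $\mathcal A$.*

*Proof.* **Step 1: the operators $z_j$.** Assume 1. A map $Y$ on $M_\mu$ with $YX=r^2XY$ must vanish. By (6.2) this applies first to $X_0$ and then to $X_--X^{-1}$. So $C_1=X+X^{-1}$, and $XE_2=rE_2X$.

Let $u$ be one of the other generators $E_i,F_i$, restricted to $M_{\mu+m\alpha_2}$. Let $\mathsf a$ and $\mathsf b$ be left and right multiplication by $X$ on the space of linear maps between the source and target of $u$. If $i\neq2$ then $C_1$ commutes with $u$, that is,
$$(\mathsf a-\mathsf b)\big(1-(\mathsf{ab})^{-1}\big)u=0.$$
If $u=F_2$ then (2.1) reads
$$(\mathsf a-r^{-1}\mathsf b)(\mathsf a-r\mathsf b)\big(1-r(\mathsf{ab})^{-1}\big)\big(1-r^{-1}(\mathsf{ab})^{-1}\big)u=0,$$
and $\mathsf a-r\mathsf b$ is invertible by the assumption on eigenvalues.

The eigenvalues of $\mathsf{ab}$ are fixed multiples of $r^{2m}$. So the factors containing $\mathsf{ab}$ are invertible for almost all $m$. For those $m$ we get $Xu=uX$ if $i\neq2$, and $XF_2=r^{-1}F_2X$. By (L2) these relations hold on all of $M$. Put $z_1=p^{-1}XK_1$.

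Assume 2, so that $r=q^2$. Then (6.2) gives $X=X_-=0$ and $C_n^2=[2]^2$. Thus $C_n=X_0$ commutes with $E_{n-1}$. For $u=F_{n-1}$, equation (2.1) becomes $C_nuC_n=[2]^2u$. So $\eta=C_n/[2]$ commutes with $U$, and $\eta^2=1$. Put $z_n=q^{-1}\eta K_n$.

In both cases define the other $z_j$ by $K_i^2=z_i/z_{i+1}$. These operators commute with each other, and
$$z_ju=p^{2\mu_j}uz_j\qquad\text{for }u\in U\text{ of degree }\mu.\tag{6.3}$$

**Step 2: the other Casimir operators.** We show that (4.1) holds on $M$, and that $K_n^2=-q^2z_n$ in type $B$. Note that (4.1) can be written as
$$\tau_i=-H_i^{-1}(p^2z_i-1)(z_{i+1}^{-1}-1)\ \ (i<N),\qquad\tau_n=-H_n^{-1}(q^4z_n-1)(q^2z_n-1)\ \ (\text{type }C).$$
It holds for $i=l$ by Step 1. We move along the diagram away from $l$.

Suppose it holds for $i$, and let $j$ be the next node. Now put $r=q_i$. Let $u=z_j^{-1}$ in types $A$ and $B$, and $u=r^2z_i$ in type $C$. Then $\sigma_j(u)=p^{-2}u$, and (6.1) gives
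$$h_{ij}=(r^{-1}u-r)/(u-1).$$
By (6.3), $h_{ij}$ commutes with all degree zero expressions in $U$ and the inverses of $E_1,\dots,E_n$. So $\sigma_i$ and $\sigma_j$ commute on such expressions.

Since $\langle\alpha_j,\alpha_i^\vee\rangle=-1$, the Serre relation gives $C_j=Y_++Y_-$ with $\sigma_i(Y_\pm)=r^{\pm1}Y_\pm$. Both terms are fixed by $\sigma_j$, because $C_j$ is. Substitute
$$\tau_j=(Y_+-H_j^{-1})+(Y_--H_j)$$
into $\sigma_i(\tau_j)(r^{-1}u-r)=\tau_j(u-1)$. The result is
$$Y_-u-H_ju+r^2Y_+-r^2H_j^{-1}=0.$$
The map $\sigma_j$ multiplies these four terms by $p^{-2}$, $q_j^2p^{-2}$, $1$ and $q_j^{-2}$.

If $q_j=p$ we get $Y_+=r^{-2}H_ju$ and $Y_-=Y_+^{-1}$, which is (4.1) for $j$. Otherwise the type is $B$, $j=n$ and $q_j^2=p$. Then $Y_\pm=0$ and $H_n^2=-p^2z_n$, as required.

**Step 3.** Now $R$ acts on $M$. Put $M'=\mathcal A\otimes_RM_0$. By (6.3), $M_\mu\cong M'_\mu$ as $R$-modules. The elements $F_iE_i$ and $E_iF_i$ act on $M$ and $M'$ by the same elements of $R$. So the $E_i$ are bijective on $M'$, and by (6.1) the $h_{ij}$ are given by the same formulas on both modules. The bijection
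$$E_1^{m_1}\cdots E_n^{m_n}v\mapsto E_1^{m_1}\cdots E_n^{m_n}(1\otimes v)\qquad(v\in M_0,\ m_i\in\mathbb Z)$$
therefore commutes with $R$ and the $E_i$. It also commutes with $F_i$, which is a multiple of $\tau_iE_i^{-1}$. □

**Corollary 6.2.** *If $\chi$ is basic, every $M\in\mathcal T_\chi$ is a module over some $\mathcal A_{\chi,m}$.*

*Proof.* We may assume that the weights lie in one coset. First let $M$ be simple. It has degree one by Theorem 5.4. So $X,X_0,X_-$ are scalar functions on $Q$, and $X_0$ is constant.

By (6.2), either $X_0=0$ and $XX_-=1$, or $\alpha_{l'}$ is short and $X_0=\pm[2]$. The first alternative cannot occur in type $C_n$ with $n\geq3$. Indeed, Proposition 6.1 for the subalgebra of type $B_2$ would give $C_{n-1}=0$ on $M$, contradicting (2.1) for $u=E_{n-2}$.

So Proposition 6.1 applies, in one of the two coordinate systems if the type is $B_2$. Hence $M\cong\mathsf L(y)$. By Lemma 4.2 the coordinate system is that of $\chi$, and $y\in\mathcal Y_\chi$.

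For general $M$, the eigenvalues of $X$ and $X_0$ can be read off from the composition factors. In type $C$, $X_0$ acts on them by $\pm[2]$. In types $A$ and $B$, $X$ acts on them by $pz_1K_1^{-1}$. In type $B$ the weight determines $z_1$. In type $A$ the weight and $\zeta$ determine $z_1^N$. So Proposition 6.1 applies to $M$, and Lemma 4.2 finishes the proof. □

## 7 Classification of blocks. Non-integral and singular central characters

**Theorem 7.1.** *For basic $\chi$, restriction to $U$ is an equivalence $\bigoplus_{\mathcal O\subset\mathcal Y_\chi}\mathcal W_{\mathcal O}\to\mathcal B_\chi$.*

*Proof.* The functor is fully faithful by Proposition 4.3. Let $M\in\mathcal B_\chi$. By Proposition 3.3 it has the same annihilator as a torsion free module, which then lies in $\mathcal T_\chi$. By Corollary 6.2, $M$ is killed by the kernel of some $U\to\mathcal A_{\chi,m}$. So it is an $\mathcal A_{\chi,m}$-module. The algebra $R$ preserves its finite dimensional generalized weight spaces, so $M$ decomposes over the orbits in $\mathcal Y_\chi$. □

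We reach the other central characters by translation.

**Proposition 7.2.** *Let $t\in\operatorname{Hom}(P',k^*)$ and $t'=tq^{2\nu}$ with $\nu\in P$. Suppose that $W'=\{w:wt\in tq^{2P}\}$ is generated by reflections, and that $\log t$ and $\log t'$ lie in the same facet for $W'$. Then there is an equivalence $\mathcal B_{\chi_t}\simeq\mathcal B_{\chi_{t'}}$. It matches weight modules, torsion free modules and finite dimensional modules.*

*Proof.* Let $V$ be simple with extremal weight $\nu$. Consider the exact biadjoint functors
$$\Theta=\operatorname{pr}_{\chi_{t'}}(-\otimes V),\qquad\Theta'=\operatorname{pr}_{\chi_t}(-\otimes V^*).$$
They preserve the three classes of modules.

By Lemma 2.3, $\nu$ is the only weight $\nu'$ of $V$ with $tq^{2\nu'}\in Wt'$. The analogous statement holds for $V^*$. Hence $\Theta'\Theta M(\lambda)\cong M(\lambda)$ for every Verma module with central character $\chi_t$. The adjunction maps $f:\mathrm{id}\to\Theta'\Theta$ and $g:\Theta'\Theta\to\mathrm{id}$ are nonzero on $M(\lambda)$. After rescaling $g$ they are mutually inverse there.

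Let $I=\operatorname{Ann}M(\lambda)$. For all modules $M$ killed by $I$, the two projections defining $\Theta'\Theta M$ are given by the same central elements. So $f$, $g$ and the projector $e$ of $M\otimes V\otimes V^*$ onto $\Theta'\Theta M$ are given by fixed matrices over $U/I$. The identities $gf=1$ and $fg=e$ hold on the faithful module $M(\lambda)$. Therefore they hold on every such $M$.

By Theorem 3.5, every simple $L\in\mathcal B_{\chi_t}$ has a braid twist killed by such an ideal. By Theorem 2.1(3), $\Theta'\Theta L\cong L$. The adjunction maps are nonzero on $L$, so they are isomorphisms. By exactness and finite length they are isomorphisms on all of $\mathcal B_{\chi_t}$. The same argument applies to $\Theta\Theta'$. □

In case (a1) the group $W'$ is $S_n$. In case (b1) with $\operatorname{char}k\neq2$ it is $W(D_n)$. In all other cases it is $W$. So Proposition 7.2 takes each character in cases (a1), (a2), (b1) and (c) to the basic character with the same set $\mathcal Y_\chi$. Together with Theorem 7.1 and Proposition 4.1, this proves Theorem 1.2 in those cases. For part 4, note that $K_i$ is semisimple on $M^y$ exactly when it acts by the scalar $K_i(y)$.

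In cases (a3) and (b2), Proposition 7.2 reduces us to $\chi=\chi_0$.

## 8 Classification of blocks. Regular integral central characters

In this section the type is $A$, or it is $B$ and $\operatorname{char}k=2$. Let $\Lambda$ be the exterior algebra on $N$ generators, with creation and annihilation operators $\psi_j,\psi_j^*$, and put $\mathsf n_j=\psi_j\psi_j^*$. It is a $U$-module by
$$E_i=\psi_i\psi_{i+1}^*,\qquad F_i=\psi_{i+1}\psi_i^*,\qquad K_i=p^{\mathsf n_i-\mathsf n_{i+1}}\qquad(i<N),$$
together with $E_n=\psi_n$, $F_n=\psi_n^*$ and $K_n=q^{2\mathsf n_n-1}$ in type $B$.

In type $A$ let $\mathcal I=\{1,\dots,n\}$ and let $\Lambda_i$ be the $i$th exterior power. In type $B$ let $\mathcal I=\{n\}$ and $\Lambda_n=\Lambda$. In both cases $\Lambda_i=V(\varpi_i)$ for $i\in\mathcal I$.

**Lemma 8.1.** *Let $i,j\in\mathcal I$, let $y\in\mathcal Y_{\chi_j}$, and put $M(y)=\mathcal A\otimes_Rk_y$. Then $M(y)\otimes\Lambda_j\in\mathcal B_{\chi_0}$. The weights of $M(y)\otimes\Lambda_j\otimes\Lambda_i^*$ form one coset, and each has multiplicity*
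$$c_{ij}=\max(2-|i-j|,0)$$
*in $\operatorname{pr}_{\chi_i}(M(y)\otimes\Lambda_j\otimes\Lambda_i^*)$.*

*Proof.* Let $\Sigma$ be the closure of $y+Q$, and let $t^*$ be the parameter of $\mathsf L(y^*)$. Let $\Psi$ consist of the roots not involving $\varepsilon_1$ in type $A$, and of the long roots in type $B$. The roots in $\Phi^+\setminus\Psi$ are a basis of $Q$. The module $\mathsf L(y^*)$ has the character (5.1) with $V_\Psi$ one dimensional.

Let $V$ be $\Lambda_j$ or $\Lambda_j\otimes\Lambda_i^*$, and write $\operatorname{ch}V=\sum m_\nu\operatorname{ch}V_\Psi(\nu)$. Expanding in Verma characters gives
$$\operatorname{ch}\operatorname{pr}_{\chi'}(\mathsf L(y^*)\otimes V)=\operatorname{ch}\mathsf L(y^*)\sum_\nu m_\nu\operatorname{ch}V_\Psi(\nu),$$
where the sum is over those $\nu$ for which $t^*q^{2\nu}$ has central character $\chi'$. Far from the boundary of the support, the multiplicities equal $\sum m_\nu\dim V_\Psi(\nu)$ over the same $\nu$.

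The support of $\mathsf L(y^*)$ is dense in $\Sigma$, and so is every translated subcone of it. Hence $\operatorname{Ann}\mathsf L(y^*)$ kills $\mathcal A\otimes_Rk[\Sigma]$. So $\operatorname{pr}_{\chi'}$ is a $k[\Sigma]$-linear idempotent on each graded component of $(\mathcal A\otimes_Rk[\Sigma])\otimes V$. Its rank is constant on the connected variety $\Sigma$. At points $y'$ deep in the support of $\mathsf L(y^*)$, the relevant weight spaces of $M(y')$ agree with those of its quotient $\mathsf L(y^*)$. So the number above is the multiplicity of every weight in $\operatorname{pr}_{\chi'}(M(y)\otimes V)$.

In type $A$, $\log t^*$ is represented by $(-j,-1,\dots,-n)$. The $\Psi$-highest weights of $\Lambda_j$ are $\varepsilon_1+\dots+\varepsilon_j$ and $\varepsilon_2+\dots+\varepsilon_{j+1}$. Adding either one gives a permutation of $(0,-1,\dots,-n)$, so only $\chi_0$ occurs.

For $V=\Lambda_j\otimes\Lambda_i^*$, the vector $(-j,-1,\dots,-n)+\nu$ has the same coordinate sum as $(-i,-1,\dots,-n)$, and its last $n$ coordinates are strictly decreasing. So it gives $\chi_i$ only for $\nu=(j-i)\varepsilon_1$. For this weight $m_\nu=\dim\operatorname{Hom}_{\mathfrak{gl}_n}(\Lambda_i,\Lambda_j)=c_{ij}$, computed classically.

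In type $B$ we have $\log t^*=\rho_\Psi$, and $\operatorname{ch}\Lambda$ is the sum of the two half-spin characters. Both lead to $\chi_0$. The character $\chi_n$ arises only from $\nu=0$, which occurs twice in $\Lambda\otimes\Lambda^*$. □

We now write down the maps that Lemma 8.1 counts. In $\mathcal D\otimes\operatorname{End}\Lambda$ put $\pi_j=\omega_jp^{\mathsf n_j}$, $\Pi=\pi_1\cdots\pi_N$ and
$$d=\sum_j\pi_1\cdots\pi_{j-1}\,\partial_j\omega_j\psi_j,\qquad\iota=\sum_j\pi_1\cdots\pi_{j-1}\,x_j\psi_j^*.$$
These are $q$-analogs of the de Rham and Koszul differentials. They lie in $\mathcal D^+\otimes\operatorname{End}\Lambda$.

**Lemma 8.2.** *We have $d^2=\iota^2=0$ and $d\iota+\iota d=(\Pi^2-1)/(p-p^{-1})$. In type $A$ both $d$ and $\iota$ commute with $U$. In type $B$ the element $D=\Pi+[2](d+\iota)$ commutes with $U$, and $D^2=1$.*

*Proof.* The $\pi_l$ commute with all summands, and summands with different $j$ anticommute. The anticommutator of the $j$th summands of $d$ and $\iota$ is
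$$(\pi_1\cdots\pi_{j-1})^2(\pi_j^2-1)/(p-p^{-1}).$$
The sum over $j$ telescopes. In characteristic $2$ and type $B$ we have $[2]^2=p-p^{-1}$, so $D^2=1$.

For $i<N$, the summands with $j\neq i,i+1$ commute with $E_i$ and $F_i$. So we may assume there are two indices. Put $a_1=x_1$, $a_2=x_2\omega_1$, $b_1=\partial_1\omega_1$ and $b_2=\partial_2\omega_1\omega_2$. Commutation of $\iota$ and $d$ with $E_1$ and $F_1$ amounts to the following identities in $\mathcal D$, which follow from its defining relations:
$$\begin{aligned}
&[E_1,a_1]=0,&&[E_1,a_2]=a_1K_1,&&F_1a_1-p^{-1}a_1F_1=a_2,&&F_1a_2=pa_2F_1,\\
&[b_2,E_1]=0,&&[b_1,E_1]=K_1b_2,&&b_2F_1-pF_1b_2=b_1,&&F_1b_1=pb_1F_1.
\end{aligned}$$

It remains to treat $E_n$ and $F_n$ in type $B$. As $\operatorname{char}k=2$, they commute with the summands with $j<n$. The rest of $D$ is $\pi_1\cdots\pi_{n-1}D'$. Omitting the index $n$, in the basis $1,\psi1$ we have
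$$D'=\begin{pmatrix}\omega&[2]x\\ [2]\partial\omega&p\omega\end{pmatrix},\qquad E_n=\begin{pmatrix}x&0\\ q\omega&x\end{pmatrix},\qquad F_n=\begin{pmatrix}q\partial&1\\0&q^{-1}\partial\end{pmatrix}.$$
Multiplying out shows that $D'$ commutes with both matrices. □

**Theorem 8.3.** *Theorem 1.2 holds for $\chi=\chi_0$.*

*Proof.* Let $\mathcal O\subset\mathcal Y_{\chi_0}$. For $i\in\mathcal I$ let $\mathcal O_i$ be the unique $Q$-orbit in $(\mathcal O+\mathbb Z^N)\cap\mathcal Y_{\chi_i}$. Every orbit in $\mathcal Y_{\chi_i}$ arises once in this way, and the same sets $S$ occur in $\mathcal O_i$ as in $\mathcal O$. Put
$$\mathbf P_{i,S}=P_S[\mathcal O_i]\otimes\Lambda_i,\qquad\mathbf P_{\mathcal O}=\bigoplus_{i,S}\mathbf P_{i,S},\qquad G_{\mathcal O}=\Gamma_{\chi_0}\otimes_{\hat R}\Omega_{\mathcal O}.$$
By Lemma 8.1, the quotients $\mathbf P_{\mathcal O}/\mathfrak m^r$ lie in $\mathcal B_{\chi_0}$.

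By Lemma 8.2, $G_{\mathcal O}$ acts on $\mathbf P_{\mathcal O}$ by $U$-linear maps. The factor $\Omega_{\mathcal O}$ acts through the maps $e_{S'S}$. In type $A$ the arrows act by $(q-q^{-1})d$ and $\iota$, and $\Pi^2$ acts by $q^2\zeta\in\hat R$. In type $B$ the element $s$ acts by $D-1$.

For $M\in\mathcal B_{\chi_0}$ and $y\in\mathcal O_i$ with $S(y)=S$, adjunction, Theorem 7.1 and (4.3) give
$$\operatorname{Hom}_U(\mathbf P_{i,S},M)=\big(\operatorname{pr}_{\chi_i}(M\otimes\Lambda_i^*)\big)^y.\tag{8.1}$$
So $\mathbb V=\bigoplus_{\mathcal O}\operatorname{Hom}_U(\mathbf P_{\mathcal O},-)$ is an exact functor to $\bigoplus G_{\mathcal O}\text{-mod}$. By Theorem 5.4(3), it kills exactly the finite dimensional modules.

We compute (8.1) for $M=\mathbf P_{j,S'}/\mathfrak m^r$. The projection $\operatorname{pr}_{\chi_i}$ is linear over $\hat R/\mathfrak m^r$. By Lemma 8.1, each generalized $U^0$-weight space of $\operatorname{pr}_{\chi_i}(M\otimes\Lambda_i^*)$ is free of rank $c_{ij}$ over this ring. The space (8.1) is a direct summand of one of them.

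We know $c_{ij}$ elements of (8.1). They are the composites of $e_{S'S}$ with

- $1$ and $d\iota$, if $j=i$ in type $A$,
- $d$, if $j=i+1$,
- $\iota$, if $j=i-1$,
- $1$ and $D$, in type $B$.

These maps are linearly independent modulo $\mathfrak m$. To see this, evaluate them near a point $y$ with $S(y+\mu)=S$ for all $\mu\in\{0,\pm1\}^N$. There $e_{S'S}$ is bijective and the summands of $d$ and $\iota$ have invertible coefficients. So $d$ and $\iota$ are nonzero, and $d\iota$ and $D$ have nonzero off-diagonal entries in the monomial basis of $\Lambda$.

By Nakayama's lemma these maps are a basis of (8.1), and (8.1) is the whole generalized weight space. The points of $\mathcal O_i$ account for all weights of $M\otimes\Lambda_i^*$, so no other orbit contributes. We have shown that
$$\mathbb V(\mathbf P_{\mathcal O}/\mathfrak m^r)=G_{\mathcal O}/\mathfrak m^r.$$

The functor $\mathbb V$ has a left adjoint, given on $G_{\mathcal O}$-modules by $E\mapsto E\otimes_{G_{\mathcal O}}\mathbf P_{\mathcal O}$. The unit of this adjunction is an isomorphism on $G_{\mathcal O}/\mathfrak m^r$. By right exactness it is an isomorphism on all finite dimensional modules. An exact functor with a fully faithful left adjoint induces an equivalence from the quotient by its kernel [Ga, Chapter III]. This proves part 2.

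If $M$ is torsion free then so is $M\otimes\Lambda_i^*$, and (8.1) vanishes unless $J(\mathcal O)=\emptyset$. If $J(\mathcal O)=\emptyset$, then all modules $E\otimes_{G_{\mathcal O}}\mathbf P_{\mathcal O}$ are torsion free. This proves part 3.

Finally, the unipotent part of $K_i$ is a natural endomorphism of admissible modules. It acts on $\mathbf P_{\mathcal O}$ by $K_i/K_i(y_0)\in\hat R$. So $\mathbb V$ takes weight modules to modules killed by the elements $K_i-K_i(y_0)$, and its adjoint takes such modules to weight modules. This proves part 4. □

This completes the proof of Theorem 1.2.

*Proof of Theorem 1.1.* Every $\mathcal Y_\chi$ contains orbits with $J(\mathcal O)=\emptyset$. It remains to divide $\hat R$ by the elements $K_i-K_i(y_0)$.

In type $B$ the quotient is $k$. In type $C$ it is a local factor of $k[\eta]/(\eta^2-1)$. In type $A$ it is $k[[s]]$, with $z_j=z_j(y_0)(1+s)$ for all $j$. In case (a3), $q^2\zeta-1$ becomes $(1+s)^{n+1}-1$. This is $s^\kappa$ times a unit, and the unit can be absorbed into $d$. □

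**Corollary 8.4.** *Consider the category of torsion free weight modules.*

1. *In types $B$ and $C$ it is semisimple if and only if $\operatorname{char}k\neq2$. In characteristic $2$, each indecomposable module is simple or is the unique nonsplit self-extension of a simple module.*
2. *In type $A_n$ with $\kappa=1$ it is tame. A block that is not regular integral has exactly one indecomposable module of each length. The indecomposable modules of a regular integral block are the string and band modules of $\Gamma_n(k[[s]],s)$.*
3. *In type $A_n$ with $\kappa>1$ every regular integral block is wild.*

*Proof.* Only the regular integral blocks of type $A$ need an argument. If $\kappa=1$, the relation $s=d\iota+\iota d$ eliminates $s$. What remains is the completed string algebra of [GS2], on the quiver $1\rightleftarrows\cdots\rightleftarrows n$ with a loop at each end. Its indecomposable modules are classified by [BR].

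If $\kappa>1$, the corner algebra at a vertex is $k[[s]][a]/(a^2-s^\kappa a)$. It maps onto $k[s,a]/(a^2,as^2,s^3)$, which is wild [Dr]. Induction from a corner algebra is fully faithful, so the block is wild. □
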